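\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exm}{Example}
\newtheorem{Rule}{Rule}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Making Two-Way Alternation Removal Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logics with past or converse modalities are commonly decided by translating
two-way alternating automata into one-way nondeterministic automata. Already for
B\"uchi automata with $n$ states, the cost of this translation was only known to
lie between $2^{\Omega(n\log n)}$ and $2^{O(n^2)}$. This paper closes the gap.
From a two-way alternating parity automaton with $n$ states and $d$ odd
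priorities on its transitions, we construct a nondeterministic Streett automaton
with $n^{2n}d^{2n-1}2^{O(n)}$ states over infinite trees, and a nondeterministic
B\"uchi automaton with $n^{2n}d^{3n-1}2^{O(n)}$ states over infinite words. We
prove lower bounds that match both constructions up to a factor $2^{O(n)}$, for
all $n$ and $d$. For B\"uchi input and output the cost is $n^{2n}2^{\pm O(n)}$,
over words and over trees. The same holds for complementing two-way
nondeterministic B\"uchi word automata into one-way ones. We also obtain parity
tree automata with $2^{O(nd\log(nd))}$ states. Hence satisfiability of the
$\mu$-calculus with backward modalities is decidable in time $2^{O(nd\log n)}$
for formulas of length $n$ and alternation depth $d$.
\end{abstract}

\begin{IEEEkeywords}
Two-way automata, alternating automata, parity condition, state complexity,
lower bound.
\end{IEEEkeywords}

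\section{Introduction}

A two-way alternating automaton can send copies of itself both down and up its
input. This makes it a natural model for past operators and converse programs
\cite{Var88,Var98}, guarded fixpoint logic \cite{GW99} and pushdown games
\cite{KV00,Cac02}.

Most applications first translate the automaton into a one-way nondeterministic
one. We call this \emph{two-way alternation removal}. In 1988, Vardi
\cite{Var88} complemented two-way nondeterministic B\"uchi automata, which is
the universal case of the problem, with $2^{O(n^2)}$ states. In 1998, he gave a
translation for two-way alternating parity automata on trees \cite{Var98}. On
words, Kupferman, Piterman and Vardi \cite{KPV01} obtained $2^{O(n^2)}$ states
for the B\"uchi condition, and Dax and Klaedtke \cite{DK08} obtained
$2^{O((nk)^2)}$ states for $k$ priorities. These constructions store information
about every pair of states. To our knowledge, an exponent below $n^2$ was known
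only for restricted classes, such as loop-free automata \cite{DK08}.

The lower bounds are smaller. Geffert and Okhotin \cite{GO14} showed that the
cost over finite words is $2^{\Theta(n\log n)}$, and their lower bound carries
over to infinite words. So even for B\"uchi automata a gap remained between
$n\log n$ and $n^2$ in the exponent. A guessed local ordering of the states can
exclude computations that cycle. On infinite inputs one must also exclude
rejecting computations that drift to infinity while making detours of unbounded
length. The known constructions use their quadratic tables for this purpose.

In this paper we close the gap. Our Streett construction uses the idea with which Tian, Wang and
Duan \cite{TWD20}, following Schewe \cite{Sch09}, reduce the cost of Streett
determinization: the name of a tree node need not be stored if it can be read
from the node's position. We apply this in the second of two steps. First, we replace the ordinal
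signatures that witness acceptance by their positions in a small ordered tree,
called a \emph{signature tree}. What is lost is the well-foundedness of the
ordinals. Second, we recover well-foundedness by arranging the children of each
node in a binary search tree and naming them by their addresses. This step costs
a factor of only $4^{n-1}$, however many priorities there are.

Table~\ref{tab} lists the resulting bounds, where
\[ \Phi=3\,(2n)!\,(d+1)^{2n-1}. \]
In each row the two bounds differ by a factor $2^{O(n)}$; for $d<3$, the second
row uses the lower bound of the first. With priorities on states we may assume
$d\le n$, so all three costs become $2^{\Theta(n\log n)}$.

\begin{table}[ht]
\centering
\caption{State complexity of two-way alternation removal}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Input & Output & Upper bound & Lower bound\\
\hline
parity, trees & Streett & $4^{n-1}\Phi$ & $(n!)^2d^{2n-1}$\\
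parity, words & B\"uchi & $2^{n+1}(d+1)^n\Phi$ & $(n!)^2\lfloor d/3\rfloor^{3n-1}$\\
B\"uchi, trees & B\"uchi & $2^n\Phi$, $d=1$ & $(n!)^2$\\
\hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. Signatures are due to Streett and
Emerson \cite{SE89} and Emerson and Jutla \cite{EJ91}, and Boja\'nczyk
\cite{Boj02} used them for two-way automata. Local orders as certificates against
cycles belong to the finite-word case \cite{GO14}. Abstracting values by their
order and then forbidding infinite chains is familiar from constraint LTL
\cite{DD07}. Our names resemble the tree codes of \cite{JL17}. The B\"uchi
construction uses the breakpoints of \cite{MH84} and is related to rank-based
complementation \cite{KV01,CZ11}. The lower bounds use full automata
\cite{Yan06}, as \cite{TWD20} does, and a pumping argument in the style of
\cite{SV89}. No theorem of \cite{TWD20} is needed in our proofs.

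Section~\ref{sec:aut} defines the automata, and Section~\ref{sec:old} recalls
annotations and signatures. Section~\ref{sec:data} introduces the new data
structures. The constructions are in Section~\ref{sec:con} and the lower bounds
in Section~\ref{sec:low}.

\section{Automata}\label{sec:aut}

We write $[m]$ for $\{1,\dots,m\}$. Fix an arity $D\ge1$ and a finite alphabet
$\Sigma$. An \emph{input} is a map $w:[D]^*\to\Sigma$. It is an infinite tree,
and for $D=1$ an infinite word. For a node $x$ and a direction
$c\in\{-1,0\}\cup[D]$, the node $x\cdot c$ is the parent of $x$ if $c=-1$, is $x$
if $c=0$, and is the $c$-th child of $x$ otherwise.

\begin{Def}[Two-way alternating parity automaton]
A 2APA is a tuple $\A=(\Sigma,Q,q_0,\delta,\delta_\epsilon)$ with a finite state
set $Q$ and an initial state $q_0$. A \emph{move} is a triple $(c,q,p)$ of a
direction, a state and a priority $p\in\{0,\dots,2d\}$. The functions $\delta$
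and $\delta_\epsilon$ map $Q\times\Sigma$ to positive Boolean formulas over
moves, with true and false allowed. The function $\delta_\epsilon$ is used at the
root and does not mention the direction $-1$.
\end{Def}

Throughout, $n=|Q|\ge2$ and $d\ge1$. Acceptance is defined by a game on
\emph{configurations} $(x,q)$ that starts in $(\epsilon,q_0)$. In $(x,q)$, Eva
chooses a set of moves satisfying the formula for $(q,w(x))$. Adam chooses a move
$(c,q',p)$ from this set, and the game continues in $(x\cdot c,q')$. A player who
cannot choose loses. Eva wins an infinite play if the least priority that occurs
infinitely often is even. The language $L(\A)$ consists of the inputs on which
Eva has a winning strategy.

A 2APA is a \emph{B\"uchi} automaton if it uses only priorities $0$ and $1$. It
is \emph{universal} if all its formulas are conjunctions, and
\emph{nondeterministic} if they are all disjunctions. Dualizing the formulas and
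adding one to each priority complements the language. Priorities on states are a
special case: give each move the priority of its target.

A \emph{one-way nondeterministic automaton} has an initial state and transitions
$(s,a,s_1,\dots,s_D)$. A run labels the nodes with states according to these
transitions. It is accepting if, on every branch, the set $I$ of states occurring
infinitely often satisfies the acceptance condition. We use three conditions.
\begin{itemize}
\item B\"uchi: $I$ contains an accepting state.
\item Parity: the least priority of a state in $I$ is even.
\item Streett: for each given pair $\langle G,B\rangle$ of sets of states, if $I$
meets $B$ then $I$ meets $G$.
\end{itemize}

\section{Alternation Removal via Annotations}\label{sec:old}

\subsection{Annotations}
Parity games are positionally determined, also on infinite graphs \cite{EJ91}. A
positional strategy of Eva defines a \emph{strategy graph}. Its vertices are the
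configurations reachable under the strategy, and its edges are the moves she
offers. Vardi's construction \cite{Var98} guesses this graph together with an
\emph{annotation}. At each node $x$ and for each pair of states $q,q'$, the
annotation records the priorities of detours from $(x,q)$ to $(x,q')$. Plays can
then be followed downwards only and checked by a word automaton. The annotation
alone takes $n^2$ bits or more.

\subsection{Signatures}
For $d$-tuples of ordinals, let $u\ge_jv$ mean that the first $j$ components of
$u$ are lexicographically at least those of $v$. A move of priority $p$ from $u$
to $v$ is \emph{permitted} if $u\ge_{\lceil p/2\rceil}v$, and this inequality is
strict when $p$ is odd. The following lemma is classical \cite{SE89,EJ91}. We
include its short proof.

\begin{Lem}\label{lem:sig}
The vertices of the graph of a positional winning strategy can be given
$d$-tuples of ordinals, called signatures, such that every edge is permitted.
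\end{Lem}
\begin{proof}
For $j\in[d]$, let $v\succ_jv'$ if some nonempty path from $v$ to $v'$ has least
priority $2j-1$. An infinite $\succ_j$-chain would give a play lost by Eva. So
$s_j(v)=\sup\{s_j(v')+1\mid v\succ_jv'\}$ is a well-defined ordinal. An edge from
$v$ to $v'$ of priority $p\ge2j-1$ satisfies $s_j(v)\ge s_j(v')$, strictly if
$p=2j-1$. Take $(s_1(v),\dots,s_d(v))$ as the signature of $v$.
\end{proof}

\section{Signature Trees and Arranged Signature Trees}\label{sec:data}

\subsection{Signature Trees}

\begin{Def}[Signature tree]
A \emph{signature tree} on a finite set $S$ is a sequence
$\ge_0,\dots,\ge_d$ of total preorders on $S$ such that $\ge_0$ relates all
pairs and $u\ge_jv$ implies $u\ge_{j-1}v$ for $j\in[d]$.
\end{Def}

The equivalence classes of $\ge_j$ are the \emph{classes of level $j$}. There is
one class of level $0$, which we keep even if $S$ is empty. The \emph{children}
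of a class of level $j-1$ are the classes of level $j$ that it contains. They are
linearly ordered. Two elements \emph{separate at level $j$} if $j$ is the least
level at which they are inequivalent.

Permitted moves between elements of $S$ are defined as for signatures. We use the
following fact repeatedly.
\begin{quote}
$(*)$ A permitted move from $u$ to $v$ of priority $p\ge2j-1$ satisfies
$u\ge_jv$, and $u>_jv$ if $p=2j-1$.
\end{quote}

\begin{Def}[Frame]
A \emph{frame} is a signature tree on a subset of
$\{\uparrow,\downarrow\}\times Q$. Its restrictions to the elements tagged
$\uparrow$ and $\downarrow$ are its \emph{upper half} and \emph{lower half}. We
view each half as a signature tree on a subset of $Q$.
\end{Def}

\begin{Lem}\label{lem:count}
There are at most $\Phi-1$ frames.
\end{Lem}
\begin{proof}
List the elements of a frame in non-increasing order of $\ge_d$. For each
consecutive pair, record the level at which it separates, or that it does not
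separate. This determines the frame. There are at most $e\,(2n)!$
repetition-free lists over $2n$ elements, and each has at most $(d+1)^{2n-1}$
such records. Finally, $(3-e)(2n)!\ge1$ because $n\ge2$.
\end{proof}

\begin{Def}[Framing]\label{def:framing}
A \emph{framing} of an input $w$ assigns a frame $F_x$ to each node $x$. Let
$T_x$ be the lower half of $F_x$, and let $S_x\subseteq Q$ be its set of
elements. We require the following.
\begin{enumerate}
\item The upper half of $F_\epsilon$ is empty, and $q_0\in S_\epsilon$.
\item For every child $y$ of $x$, the upper half of $F_y$ is $T_x$.
\item For every $q\in S_x$, the formula for $(q,w(x))$ is satisfied by the set of
moves $(c,q',p)$ with $q'\in S_{x\cdot c}$ that are permitted from $(x,q)$ to
$(x\cdot c,q')$.
\end{enumerate}
Here two configurations at the same node $x$ are compared in $T_x$. A
configuration at $x$ and one at its child $y$ are compared in $F_y$.
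\end{Def}

\begin{Def}[Descent]
A \emph{descent of level $j\in[d]$} on a branch $x_0x_1\cdots$ is a sequence of
states $q_t\in S_{x_t}$, defined for all large $t$, such that
$(x_t,q_t)\ge_j(x_{t+1},q_{t+1})$ for all these $t$, strictly for infinitely many
of them.
\end{Def}

A frame compares configurations only at adjacent nodes. The next lemma shows that
this already accounts for all detours.

\begin{Lem}\label{lem:loop}
In a framing, consider a path of permitted moves from $(x,q)$ to $(x,q')$ whose
priorities are all at least $2j-1$. Then $q\ge_jq'$ in $T_x$. The inequality is
strict if the priority $2j-1$ occurs on the path.
\end{Lem}
\begin{proof}
We use induction on the length. For length at most one, apply $(*)$. If the path
visits $x$ in between, split it there. Otherwise its first move goes to a
neighbour $y$ of $x$. As the input is a tree, its last move comes from $y$. The
part in between is a shorter path from $y$ to $y$, to which the induction
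hypothesis applies. One frame contains both $T_x$ and $T_y$. The claim follows
from $(*)$ and transitivity in that frame.
\end{proof}

\begin{Thm}\label{thm:char}
$\A$ accepts $w$ if and only if $w$ has a framing without a descent on any
branch.
\end{Thm}
\begin{proof}
$\Rightarrow$: Take the signatures of Lemma~\ref{lem:sig}. Let $S_x$ consist of
the states $q$ such that $(x,q)$ is in the strategy graph. Let each frame compare
its configurations as their signatures do. All moves of the strategy are
permitted and the formulas are positive, so this is a framing. A descent would
give an infinite decreasing sequence of $j$-tuples of ordinals.

$\Leftarrow$: Eva always offers all permitted moves. By
Definition~\ref{def:framing} she is never stuck. Suppose she loses an infinite
play. Then the play has a suffix in which all priorities are at least $2j-1$, and
$2j-1$ occurs infinitely often. We consider only this suffix.

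If a node $x$ is visited infinitely often, Lemma~\ref{lem:loop} gives an infinite
non-increasing sequence in the finite preorder $\ge_j$ of $T_x$, with infinitely
many strict steps. This is impossible.

So every node is visited finitely often. Let $z_0$ be the highest node visited.
Inductively, after its last visit to $z_t$ the play moves to a child $z_{t+1}$ of
$z_t$. Let $q_t$ be the state at the last visit to $z_t$. The play from
$(z_t,q_t)$ to $(z_{t+1},q_{t+1})$ is one downward move followed by a path from
$z_{t+1}$ to $z_{t+1}$. By $(*)$ and Lemma~\ref{lem:loop},
$(z_t,q_t)\ge_j(z_{t+1},q_{t+1})$, strictly whenever this part contains the
priority $2j-1$. This is a descent, a contradiction.
\end{proof}

\subsection{Arranged Signature Trees}
To detect descents we must follow classes along a branch. Let $F$ be a frame with
upper half $T$ and lower half $T'$. Classes $C$ of $T$ and $C'$ of $T'$ of the
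same level are compared in $F$, and we write $C<C'$, $C\sim C'$ or $C>C'$. The
two classes of level $0$ are always equivalent.

Suppose that $P\sim P'$ and that $C$ is a child of $P$. We define
\[ \varphi(C)=\text{the greatest child $C'$ of $P'$ with $C'\le C$,} \]
if there is one. In all other cases $\varphi(C)$ is undefined. On the children of
$P$, the map $\varphi$ is monotone and its domain is upward closed. If
$C\sim C'$ at a positive level, then $\varphi(C)=C'$.

\begin{Def}[Arrangement]
An \emph{arrangement} of a signature tree gives, for each class $P$ of level less
than $d$, a binary search tree $B(P)$ whose keys are the children of $P$. The
\emph{address} of a child is the word over $\{0,1\}$ describing the left and
right turns that lead to it in $B(P)$.
\end{Def}

\begin{Rule}[Naming scheme]
The \emph{name} of a class $C$ of level $j\ge1$ is $(a_1,\dots,a_j)$, where $a_i$
is the address of the class of level $i$ that contains $C$.
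\end{Rule}

Different classes of one tree have different names, and names need not be stored.

\begin{Exm}
Let $d=2$, and let $q_1,\dots,q_4$ have the signatures $(5,0)$, $(\omega,1)$,
$(\omega,7)$ and $(\omega+3,0)$. The classes of level $1$ are
$\{q_1\}<\{q_2,q_3\}<\{q_4\}$. If the middle one is the root of their search
tree, their addresses are $0$, $\epsilon$ and $1$. If $\{q_2\}$ is the root of
$B(\{q_2,q_3\})$, then $\{q_3\}$ has the name $(\epsilon,1)$.
\end{Exm}

\begin{Lem}\label{lem:arr}
A signature tree on at most $n$ elements has at most $4^{n-1}$ arrangements.
Altogether fewer than $3^{n+d}$ names occur.
\end{Lem}
\begin{proof}
Assume that the tree is nonempty, and let $m_P\ge1$ be the number of children of
a class $P$ of level less than $d$. There are at most $n$ classes of level $d$,
so $\sum_P(m_P-1)\le n-1$. The number of search trees on $m$ keys is the $m$-th
Catalan number, which is at most $4^{m-1}$. This gives the first bound. An
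address in $B(P)$ has length at most $m_P-1$. So a name, written with separators,
is a word of length at most $n+d-2$ over three symbols.
\end{proof}

\begin{Rule}[Update scheme]\label{rule:upd}
A frame and an arrangement of its upper half $T$ determine an arrangement of its
lower half $T'$. For each class $P'$ of $T'$ of level less than $d$, build
$B(P')$ from the empty search tree by ordinary insertions at the leaves.
\begin{enumerate}
\item If $T$ has a class $P\sim P'$, traverse $B(P)$ in preorder. For each key
$C$, insert $\varphi(C)$ unless it is undefined or already present.
\item Insert the remaining children of $P'$ in increasing order.
\end{enumerate}
\end{Rule}

\begin{Lem}\label{lem:addr}
If $\varphi(C)$ is defined, its address is either shorter than the address of $C$
or equal to it.
\end{Lem}
\begin{proof}
In this proof, ancestors refer to the search trees, and each key is its own
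ancestor. In a search tree built by insertions, $Y$ is an ancestor of $Z$ exactly
when $Y$ was inserted first among the keys of the closed interval between $Y$ and
$Z$. Every search tree is obtained by inserting its keys in preorder.

Let $Y'$ be an ancestor of $\varphi(C)$, and let $J'$ be the interval between
$Y'$ and $\varphi(C)$. Among the keys of $B(P)$, the preimage
$J=\varphi^{-1}(J')$ is an interval containing $C$. Let $Y$ be the first key of
$J$ in preorder. Then $Y$ is an ancestor of $C$. Also, $\varphi(Y)$ is the first
key of $J'$ to be inserted. Hence $Y'=\varphi(Y)$, and $Y'$ is inserted when the
traversal reaches $Y$.

Thus $\varphi(C)$ has at most as many ancestors as $C$. If it has equally many,
$\varphi$ is a bijection between the two sets of ancestors. It preserves the
order of insertion, so it maps the $i$-th ancestor to the $i$-th ancestor. It is
strictly monotone on these keys, so it preserves each left or right turn.
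\end{proof}

\section{Alternation Removal via Signature Trees}\label{sec:con}

The conditions of Definition~\ref{def:framing} are local. So framings can be
guessed by a one-way automaton whose state at a node $x\ne\epsilon$ is $F_x$. It
has one further state, the initial one, whose transitions guess $F_\epsilon$. By
Lemma~\ref{lem:count} this \emph{frame automaton} has at most $\Phi$ states. Each
construction below adds a test that no branch has a descent.

When a branch $x_0x_1\cdots$ is fixed, we write $F_t$ and $T_t$ for $F_{x_t}$ and
$T_{x_t}$, and we call $t$ the time.

\subsection{Construction of Streett Automata}
A state of the automaton $\N_S$ is a frame together with an arrangement of its
upper half. The frames follow the frame automaton. The arrangement passed to the
children is computed by Rule~\ref{rule:upd}. At the root the upper half is empty
and has a unique arrangement.

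A state \emph{keeps} a name $\nu$ if its upper half has a class $C$ named $\nu$,
and $\varphi(C)$ is defined and is named $\nu$ in the lower half. The state
\emph{lowers} $\nu$ if in addition $\varphi(C)<C$. For each name $\nu$ there is a
Streett pair $\langle G_\nu,B_\nu\rangle$. The set $G_\nu$ consists of the states
that do not keep $\nu$, and $B_\nu$ of the states that lower $\nu$.

\begin{Thm}\label{thm:streett}
$L(\N_S)=L(\A)$.
\end{Thm}
\begin{proof}
Every framing extends to a run. By Theorem~\ref{thm:char}, it suffices to show
that a branch violates a Streett pair exactly when it has a descent.

$\Rightarrow$: Suppose $\nu$ is kept from some time on and lowered infinitely
often. The classes $C_t$ named $\nu$ then satisfy $C_{t+1}=\varphi(C_t)\le C_t$,
strictly infinitely often. Choosing a state in each $C_t$ gives a descent.

$\Leftarrow$: Take a descent of least level $j$. Let $C_t$ be the class of level
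$j$ containing its state at time $t$, and let $P_t$ be the parent of $C_t$. Then
$P_t\ge P_{t+1}$. By the minimality of $j$, we have $P_t\sim P_{t+1}$ for all
large $t$. We consider only such times.

The \emph{orbit} starting at time $u$ is given by $O_u=C_u$ and
$O_{t+1}=\varphi(O_t)$. It is defined forever and satisfies $O_t\ge C_t$. Indeed,
if $O_t\ge C_t$, then $C_{t+1}$ is a child of $P_{t+1}$ with $C_{t+1}\le O_t$.

We claim that some orbit has $O_{t+1}<O_t$ infinitely often. Suppose not, and let
$O$ be any orbit. Choose $u$ such that $C_u<C_{u-1}$ and $O_t\sim O_{t+1}$ for
all $t\ge u-1$. Then $C_u<C_{u-1}\le O_{u-1}\sim O_u$. So the orbit $O'$ starting
at time $u$ begins strictly below $O$. It stays strictly below, because
$O'_{t+1}\le O'_t<O_t\sim O_{t+1}$. Repeating this argument $n$ times gives $n+1$
different classes of level $j$ at one time, which is impossible.

Fix an orbit $O$ as in the claim. For $1\le i<j$, the class of level $i$
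containing $O_t$ is equivalent to the one containing $O_{t+1}$, so $\varphi$ maps
the former to the latter. By Lemma~\ref{lem:addr}, each of the $j$ addresses in
the name of $O_t$ changes only finitely often. The final name is kept from some
time on and lowered infinitely often.
\end{proof}

Together with Lemma~\ref{lem:arr}, this gives the first upper bound.

\begin{Thm}\label{thm:upS}
Every 2APA has an equivalent one-way nondeterministic Streett automaton with at
most $4^{n-1}\Phi=n^{2n}d^{2n-1}2^{O(n)}$ states and fewer than $3^{n+d}$ pairs.
\end{Thm}

\subsection{Construction of B\"uchi Automata}
Let $D=1$. On a single branch, the automaton can guess which classes persist
forever. A \emph{marking} of a signature tree is a set of classes that contains
the class of level $0$ and is closed under taking parents. Its \emph{frontier}
consists of the unmarked children of marked classes.

The automaton $\N_B$ first behaves as the frame automaton. At some time it
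guesses a marking and enters a second phase. There its states are triples
$(F_t,M_t,R_t)$, where $M_t$ is a marking of $T_t$ and $R_t$ is a subset of the
frontier, initially empty. A transition has three steps.

\emph{Step 1: Frame.} Choose $F_{t+1}$ as the frame automaton does.

\emph{Step 2: Marking.} Require that every class in $M_t$ has an equivalent class
in $T_{t+1}$. Let $M_{t+1}$ be the set of these classes.

\emph{Step 3: Breakpoint.} If $R_t=\emptyset$, let $R_{t+1}$ be the whole
frontier of $M_{t+1}$. Otherwise let $R_{t+1}$ consist of the frontier classes
$C'$ such that $C'\le C$ for some $C\in R_t$ of the same level.

The accepting states are those of the second phase with $R_t=\emptyset$.

\begin{Thm}\label{thm:buchi}
$L(\N_B)=L(\A)$.
\end{Thm}
\begin{proof}
$\subseteq$: Suppose that the framing of an accepting run has a descent of level
$j$. For $i\le j$, let $C^i_t$ be the class of level $i$ containing its state at
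time $t$. Then $C^i_t\ge C^i_{t+1}$.

By Step 2, the marked classes of level $i$ form finitely many sequences $(K_t)$
with $K_t\sim K_{t+1}$. If $C^i_t<K_t$ at some time, this remains true forever.
If $C^i_t=K_t$, then either $C^i_{t+1}=K_{t+1}$ or $C^i_{t+1}<K_{t+1}$. So the
times with $C^i_t=K_t$ form an interval. Hence $(C^i_t)$ either eventually
coincides with one such sequence or is eventually unmarked.

The first alternative holds for $i=0$. The second holds for $i=j$, since the
descent has infinitely many strict steps. For the least $i$ with the second
alternative, $C^i_t$ is in the frontier at all large times. Take a large $u$ with
$R_u=\emptyset$. By Step 3, $C^i_t\in R_t$ for all $t>u$. This contradicts
acceptance. So there is no descent, and Theorem~\ref{thm:char} applies.

$\supseteq$: Take the framing given by signatures, as in the proof of
Theorem~\ref{thm:char}. The \emph{value} of a class of level $j$ is the $j$-tuple
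with which the signatures of its elements begin. Call a value \emph{permanent} if
it occurs in $T_t$ for all large $t$. There are at most $n$ permanent values on
each level, and every prefix of a permanent value is permanent.

The run enters the second phase at a time from which all permanent values are
always present. It marks exactly the classes with permanent values. This is
consistent with Step 2. If $R_t$ were nonempty for all large $t$, K\"onig's lemma
would give an infinite sequence $C_t\ge C_{t+1}\ge\cdots$ of unmarked classes of
one level. Their values would be eventually constant, hence permanent. This is a
contradiction, so the run is accepting.
\end{proof}

\begin{Thm}\label{thm:upB}
\emph{(a)} Every 2APA on words has an equivalent one-way nondeterministic B\"uchi
automaton with at most $2^{n+1}(d+1)^n\Phi=n^{2n}d^{3n-1}2^{O(n)}$ states.

\emph{(b)} Every two-way alternating B\"uchi automaton on trees has an equivalent
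one-way nondeterministic B\"uchi automaton with at most $2^n\Phi=n^{2n}2^{O(n)}$
states, where $d=1$.
\end{Thm}
\begin{proof}
(a) A marking is determined by giving, for each state, the level of the deepest
marked class that contains it. The frontier classes are disjoint, so $R_t$ is
determined by the union of its members. Hence $\N_B$ has at most
$\Phi\,(1+(d+1)^n2^n)$ states.

(b) Start in the second phase and mark only the class of level $0$. Steps 2 and 3
are deterministic, so they can be run on all branches of a tree. The first half
of the proof of Theorem~\ref{thm:buchi} applies to each branch. For the second
half, we need signatures that have no permanent value of level $1$ on any branch.

Let $v$ be a vertex of the graph of a positional winning strategy. By K\"onig's
lemma, only finitely many paths from $v$ use priority $1$ alone. We count the
empty path among them. Let $a(v)$ be the greatest depth of an input node on these
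paths, and let $b(v)$ be their greatest length. The ordinal
$\omega\cdot a(v)+b(v)$ decreases along every edge of priority $1$, and edges of
priority $0$ are always permitted. So these ordinals are signatures. At a node of
depth $t$ they are at least $\omega\cdot t$, so none is permanent.
\end{proof}

\subsection{Construction of Parity Automata}
For deciding emptiness on trees, a parity condition is more convenient. We use
two known results. A nondeterministic B\"uchi word automaton with $m$ states has
an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and
$O(m)$ priorities \cite{Pit07}. A parity game with $N$ vertices and $k$
priorities can be solved in time polynomial in $N$ and $2^k$ \cite{CJK17}.

\begin{Thm}\label{thm:upP}
Every 2APA has an equivalent one-way nondeterministic parity automaton with
$2^{O(nd\log(nd))}$ states and $O(nd)$ priorities. For fixed $D$, emptiness of
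$\A$ is decidable in time $2^{O(nd\log(nd))}(|\Sigma|+|\A|)^{O(1)}$.
\end{Thm}
\begin{proof}
A B\"uchi automaton with $2nd+1$ states recognizes the sequences of frames that
have a descent. It waits, guesses the level, and then stores the level, the
current state of the descent, and whether the last step was strict. Determinize
and complement it, and run the result along each branch together with the frame
automaton. Theorem~\ref{thm:char} gives equivalence. For fixed $D$, the emptiness
game of the product has size polynomial in $|\Sigma|$ and the number of states,
and it has $O(nd)$ priorities.
\end{proof}

The bound has the same form as the usual one for one-way alternating parity tree
automata, which is obtained by determinizing a B\"uchi automaton with $O(nd)$
states.

\begin{Cor}
Satisfiability of the $\mu$-calculus with backward modalities is decidable in
time $2^{O(nd\log n)}$ for formulas of length $n$ and alternation depth at most
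$d$, where $1\le d\le n$.
\end{Cor}
\begin{proof}
By \cite{Var98}, a satisfiable formula has a finitely branching tree model whose
edges carry programs or their converses. Such models are recognized by a two-way
alternating automaton with $O(n)$ states and $O(d)$ priorities.

We use the standard first-child, next-sibling encoding in padded binary trees. A
label records the propositions, the incoming program, and whether the node is a
first child, a later sibling or padding. A constant number of states check that
the encoding is well formed and that all sibling lists are finite. For each modal
subformula, a constant number of new states simulate a step to a child or to the
parent by walking along a sibling list. These walks are finite and use the
largest priority, so they do not affect the winner of a play. We obtain a 2APA
with $D=2$, $O(n)$ states, $O(d)$ priorities and $2^{O(n)}$ letters.
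Theorem~\ref{thm:upP} applies.
\end{proof}

\section{Lower Bound Complexity}\label{sec:low}

\subsection{Full Two-Way Automata}

\begin{Def}[Full two-way universal automaton]
The automaton $\U_{n,d}$ has the states $Q=[n]$ and the initial state $1$. Its
letters are the subsets of $Q\times\{-1,1\}\times Q\times\{0,\dots,2d\}$. The
formula for $(q,a)$ is the conjunction of all moves $(c,q',p)$ with
$(q,c,q',p)\in a$. At the root, the moves with $c=-1$ are omitted.
\end{Def}

This automaton reads only the leftmost branch. It rejects exactly when some
infinite path of moves from the initial configuration has an odd least recurring
priority. The letter $\$=\{(1,1,q,1)\mid q\in Q\}$ sends all states to the next
position.

\begin{Def}[Zigzag]
A \emph{zigzag} is a frame on all $2n$ elements that has the form
\[ l_1>_dr_1>_dl_2>_dr_2>_d\dots>_dl_n>_dr_n, \]
where the $l_i$ are the upper elements and the $r_i$ are the lower elements.
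\end{Def}

The two enumerations can be chosen freely, and so can the $2n-1$ levels at which
consecutive elements separate. Hence there are $(n!)^2d^{2n-1}$ zigzags.

For a zigzag $Z$, let the letter $\alpha_Z$ contain all moves from upper to lower
elements that are permitted in $Z$, with direction $1$. Let $\beta_Z$ contain all
permitted moves from lower to upper elements, with direction $-1$. In a factor
$\alpha_Z\beta_{Z'}$, we identify the configurations at the first position with
the upper elements, and those at the second with the lower elements. A cycle is
\emph{odd} if its least priority is odd.

\begin{Lem}\label{lem:fool}
\emph{(a)} In every infinite path inside $\alpha_Z\beta_Z$, the least recurring
priority is even.

\emph{(b)} If $Z\ne Z'$, then $\alpha_Z\beta_{Z'}$ or $\alpha_{Z'}\beta_Z$
contains an odd cycle of length two.
\end{Lem}
\begin{proof}
Part (a) follows from $(*)$, because $Z$ is finite.

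For (b), suppose first that an upper element $l$ and a lower element $r$ are
ordered differently, say $l>_dr$ in $Z$ and $r>_dl$ in $Z'$. Then $\alpha_Z$
contains a move from $l$ to $r$, and $\beta_{Z'}$ a move from $r$ to $l$, both of
priority $2d-1$.

Otherwise $Z$ and $Z'$ list the elements in the same order. Indeed, in an
alternating list, the position of an element is determined by the number of
elements of the other kind above it. So some consecutive elements $u>_dv$
separate at different levels, say at $j$ in $Z$ and at $j'>j$ in $Z'$. Then $Z$
permits the move from $u$ to $v$ with priority $2j-1$. In $Z'$ the two elements
are equivalent at level $j$, so $Z'$ permits the move from $v$ to $u$ with
priority $2j$. One of $u,v$ is upper and the other is lower. So these two moves
form an odd cycle in one of the two factors.
\end{proof}

\subsection{Lower Bound State Complexity for Streett Automata}
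The first bound holds for every acceptance condition that depends only on the
states or transitions occurring infinitely often on a branch.

\begin{Thm}\label{thm:lowS}
For every $D\ge1$, every one-way nondeterministic automaton for $L(\U_{n,d})$ has
at least $(n!)^2d^{2n-1}$ states. For $d=1$, this remains true if the alphabet is
restricted to letters that use only priority $1$.
\end{Thm}
\begin{proof}
Let $w_{Z,Z'}$ be the input whose leftmost branch begins with
$\$\alpha_Z\beta_{Z'}$ and whose other nodes carry the empty letter. By
Lemma~\ref{lem:fool}(a), $w_{Z,Z}$ is accepted. Fix an accepting run on it, and
let $s_Z$ be the state at the node labelled $\beta_Z$.

Suppose $s_Z=s_{Z'}$ with $Z\ne Z'$. Exchanging the parts of the two runs rooted
at that node gives accepting runs on both $w_{Z,Z'}$ and $w_{Z',Z}$. By
Lemma~\ref{lem:fool}(b), one of these inputs contains an odd cycle. The cycle
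passes through an upper element, and $\$$ makes all upper elements reachable. So
that input is rejected by $\U_{n,d}$, a contradiction.

For $d=1$, only the first case in the proof of Lemma~\ref{lem:fool}(b) arises,
and it uses only priority $1$. So all other moves can be deleted from $\alpha_Z$
and $\beta_Z$.
\end{proof}

The bounds of Theorems~\ref{thm:upS} and~\ref{thm:lowS} differ by a factor of
less than $64^n$. The restricted automaton in Theorem~\ref{thm:lowS} is a B\"uchi
automaton, and its priorities can be placed on states. So
Theorem~\ref{thm:upB}(b) is also optimal up to a factor $2^{O(n)}$.

\begin{Cor}
Complementing two-way nondeterministic B\"uchi word automata with $n$ states into
one-way nondeterministic B\"uchi automata takes $n^{2n}2^{\pm O(n)}$ states in
the worst case.
\end{Cor}
\begin{proof}
The dual automaton uses priorities $1$ and $2$, so Theorem~\ref{thm:upB}(a)
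applies with $d=1$. Conversely, the restricted automaton of
Theorem~\ref{thm:lowS} is the dual of a two-way nondeterministic B\"uchi
automaton.
\end{proof}

\subsection{Lower Bound State Complexity for B\"uchi Automata}
The markings in $\N_B$ cost a further factor of about $d^n$. We show that this
factor is necessary.

\begin{Thm}\label{thm:lowB}
Let $D=1$ and $d\ge3$. Every one-way nondeterministic B\"uchi automaton for
$L(\U_{n,d})$ has at least $(n!)^2\lfloor d/3\rfloor^{3n-1}$ states.
\end{Thm}
\begin{proof}
Let $h=\lfloor d/3\rfloor$, and let $\N$ be such an automaton with $N$ states. We
consider the pairs $\theta=(Z,m)$ of a zigzag $Z$ and a vector
$m\in\{h+1,\dots,2h\}^n$ such that
\begin{itemize}
\item each pair $r_i,l_{i+1}$ separates at a level in $\{1,\dots,h\}$;
\item each pair $l_i,r_i$ separates at a level in $\{2h+1,\dots,3h\}$.
\end{itemize}
There are $(n!)^2h^{3n-1}$ such $\theta$. The classes of level $h$ in $Z$ are the
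sets $\{l_i,r_i\}$.

For $b\in\{0,1\}$, obtain the letter $\beta^b_\theta$ from $\beta_Z$ by adding,
for each $i$, a \emph{forward move} from the state of $r_i$ to the state of
$l_i$. It has direction $1$ and priority $2m_i-2+b$. Put
\[ X_\theta=\beta^1_\theta\alpha_Z,\qquad Y_\theta=\beta^0_\theta\alpha_Z,\qquad
w_\theta=\$\alpha_Z(X_\theta^NY_\theta)^\omega. \]
After $\$$, the word $w_\theta$ splits into \emph{blocks}
$\alpha_Z\beta^b_\theta$. Only forward moves leave a block, and they lead to the
next one.

\emph{The word $w_\theta$ is accepted.} Suppose an infinite path has least
recurring priority $2j-1$. Forward moves have priority at least $2h$ and preserve
the class of level $h$. If $j\le h$, then by $(*)$ the path is eventually
non-increasing for $\ge_j$ in $Z$, with infinitely many strict steps. This is
impossible, so $j>h$. The path is then eventually non-increasing for $\ge_h$, and
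so it eventually stays in one class $\{l_i,r_i\}$.

By Lemma~\ref{lem:fool}(a), the path takes infinitely many forward moves. It
therefore crosses all later blocks and sees the even priority $2m_i-2$ infinitely
often. The odd priorities available within $\{l_i,r_i\}$ are $2m_i-1$, on forward
moves, and priorities above $4h$, inside blocks. All of them exceed $2m_i-2$, a
contradiction.

\emph{Choice of a state.} Fix an accepting run of $\N$ on $w_\theta$. In each
factor $X_\theta^N$, some state repeats at the boundaries between the copies of
$X_\theta$. Let $s_\theta$ be a state that repeats in infinitely many of these
factors. Then
\begin{itemize}
\item $s_\theta$ is reached on a word $\$\alpha_ZU_\theta$ with
$U_\theta\in\{X_\theta,Y_\theta\}^*$;
\item $s_\theta$ has a loop on $X_\theta^a$ for some $a\ge1$;
\item $s_\theta$ has a loop through an accepting state on a word
$V_\theta\in\{X_\theta,Y_\theta\}^+$.
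\end{itemize}

\emph{These states are distinct.} Suppose $s_\theta=s_{\theta'}$, where
$\theta'=(Z',m')\ne\theta$.

(1) $Z\ne Z'$. By Lemma~\ref{lem:fool}(b) and symmetry, assume that
$\alpha_Z\beta_{Z'}$ contains an odd cycle. The automaton $\N$ accepts
$\$\alpha_ZU_\theta V_{\theta'}^\omega$. At the last letter of
$\$\alpha_ZU_\theta$, every upper element $l_i$ is reachable along the path
$l_i,r_i,l_i,\dots$. This letter is $\alpha_Z$, and the next letter contains
$\beta_{Z'}$. So the odd cycle is reachable, and $\U_{n,d}$ rejects the word.

(2) $Z=Z'$. By symmetry, assume $m_i<m'_i$ for some $i$. The automaton $\N$
accepts $\$\alpha_ZU_{\theta'}(V_{\theta'}X_\theta^a)^\omega$. Consider the path
that goes from $l_i$ to $r_i$ with priority $2d-1$ in each block and then takes
the forward move. Its forward moves have priority $2m_i-1$ infinitely often, and
otherwise priority at least $2m'_i-2\ge2m_i$. So its least recurring priority is
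odd, and $\U_{n,d}$ rejects the word.

Both cases contradict $L(\N)=L(\U_{n,d})$. Hence $N\ge(n!)^2h^{3n-1}$.
\end{proof}

For $d\ge3$ we have $d+1\le6\lfloor d/3\rfloor$. So Theorems~\ref{thm:upB}(a)
and~\ref{thm:lowB} agree up to a factor $2^{O(n)}$. For $d\le2$, the same holds
with Theorem~\ref{thm:lowS} as the lower bound.

\section{Conclusion}
Up to a factor $2^{O(n)}$, two-way alternation removal for parity automata costs
$n^{2n}d^{2n-1}$ states with Streett acceptance, over words and over trees. With
B\"uchi acceptance over words it costs $n^{2n}d^{3n-1}$ states. The quadratic
exponent of earlier constructions is thus unnecessary, because the relative order
of the signatures at two adjacent nodes can replace the table of detours.

Some questions remain. We have not determined the constants hidden in $2^{O(n)}$.
Our lower bounds use alphabets that grow with $n$, and their dependence on $d$
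uses priorities on transitions. For parity acceptance on trees, we have proved no
lower bound that matches Theorem~\ref{thm:upP} when $d$ is unbounded.

\end{document}
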